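\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\df}{\textbf}
\DeclareMathOperator{\vol}{vol}

\title{Friendly frogs without marriage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deijfen, Holroyd and Martin proved that the second player almost surely wins
the game of friendly frogs on a Poisson process. Their proof constructs a
stable matching and identifies it with the losing positions. We give a short,
self-contained proof that needs neither step: the rules alone show that the
first player has at most one winning opening, and invariance shows that she
has none. The idea also simplifies the game on colored points, and removes
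Sprague--Grundy theory from the game on several ponds.
\end{abstract}

\maketitle

\section{Lonely lily pads}

The game of \df{friendly frogs} \cite{DHM} is played on a set $L\subset\R^d$
of lily pads, which we always take to be \df{discrete}: bounded regions hold
finitely many pads. Alice puts a frog on one pad, and Bob puts a frog on
another. From then on they alternate, with Alice first. A move carries one of
the two frogs to a vacant pad, and must strictly reduce the distance between
the frogs. Whoever is left without a move loses.

Deijfen, Holroyd and Martin showed that Bob almost surely wins when $L$ is a
Poisson process \cite[Theorem~4]{DHM}. Our purpose is to give a simpler proof.
Instead of finding out which positions are winning, we ask only how many good
openings Alice can have.

A \df{position} is an unordered pair of pads. It is an \df{N-position} if the
next player to move can force a win within a bounded number of moves, and a
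\df{P-position} if the previous player can. A winning move from an N-position
leads to a P-position, and every move from a P-position leads to an
N-position. Call a pad \df{lonely} if it belongs to no P-position.

\begin{prop}\label{lonely}
Suppose that $L$ admits no infinite play. Then at most one pad is lonely. The
game is a win for Alice if there is a lonely pad, and for Bob otherwise.
\end{prop}

\begin{proof}
Every position is of type N or P, by the usual argument. A position of neither
type has no move to a P-position, and its finitely many moves do not all lead
to N-positions. It therefore has a move to another position of neither type,
and repeating this would give an infinite play. So Alice wins by opening at a
lonely pad, while Bob answers any other opening with a P-position.

Suppose that two pads $x$ and $y$ are lonely. Then $\{x,y\}$ is an N-position,
so it has a move to a P-position. One frog sits still during that move, so the
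P-position contains $x$ or $y$. This is a contradiction.
\end{proof}

The last paragraph is the heart of this note. As a first illustration, it
settles the finite game \cite[Theorem~1]{DHM}.

\begin{cor}\label{finite}
If $L$ is finite and its inter-point distances are distinct, then Alice wins
if and only if $L$ has an odd number of pads.
\end{cor}

\begin{proof}
Two P-positions cannot share a pad, since the longer would have a move to the
shorter. So the P-positions pair off all the pads, apart from at most one
lonely pad.
\end{proof}

Section~\ref{sec:inf} completes the proof for the Poisson process. The
remaining sections are not needed for it. They apply the same approach to two
further theorems of \cite{DHM}, on colored points and on multiple ponds. We do
not revisit the shy, fussy or blocking variants.

The original proof, which is the closest earlier work and the only proof we
know of, rests on the stable marriage of Gale and Shapley \cite{GS}. Following
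Holroyd, Pemantle, Peres and Schramm \cite{HPPS}, it runs a matching algorithm
through infinitely many stages, and checks that the output leaves at most one
point unmatched, is stable, and is the only stable matching. It then verifies
that the matched pairs are the P-positions. Later treatments of this matching
\cite{HMP,ARS} also use an iterative construction.
Proposition~\ref{lonely} replaces all of these steps. Its second paragraph is
the game's counterpart of the familiar remark that two unmatched points would
form an unstable pair; the point is that it can be had without any matching.

The other ingredients are known. The first paragraph of the proof above is
classical determinacy, going back to Zermelo; see \cite{WW} for the
terminology. Our use of invariance is taken from \cite{DHM,HPPS}. That play
ends comes from the absence of descending chains in a Poisson process, due to
H\"aggstr\"om and Meester \cite{HM}; see also Daley and Last \cite{DL}. This
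fact is quoted in \cite{DHM}, but we prove it, by the standard first moment
count.

\section{Infinite ponds}\label{sec:inf}

Let $L$ be a homogeneous Poisson process on $\R^d$, with any $d\ge1$ and any
intensity $\lambda>0$. We need only three of its basic properties. It is
almost surely discrete, its law is translation-invariant, and for Borel
$A\subseteq(\R^d)^m$,
\begin{equation}\label{moment}
\mathbb E\,\#\{\text{$m$-tuples of distinct points of $L$ that lie in $A$}\}
=\lambda^m\vol(A).
\end{equation}
See \cite[Chapter~4]{LP} for \eqref{moment}.

\begin{prop}\label{ends}
Almost surely, a Poisson process admits no infinite play.
\end{prop}

\begin{proof}
Consider an infinite play. Let $x_0$ be one of the starting pads, and let $r$
be an integer exceeding both $|x_0|$ and the starting distance. No position
recurs and all have length less than $r$, so by discreteness each pad occurs
in only finitely many of them. Given $x_i$, let $\{x_i,x_{i+1}\}$ be the last
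position containing $x_i$. The following position must contain $x_{i+1}$. Thus
the last visits to $x_0,x_1,\ldots$ come at strictly increasing times. These
pads are therefore distinct, and for every $n$,
\begin{equation}\label{chain}
|x_0|<r,\qquad r>|x_1-x_0|>|x_2-x_1|>\cdots>|x_n-x_{n-1}|.
\end{equation}

In the coordinates $x_0,\,x_1-x_0,\ldots,x_n-x_{n-1}$, condition \eqref{chain}
puts $n+1$ vectors in a ball of radius $r$, of volume $v$ say, and prescribes
one of the $n!$ orders for the lengths of the last $n$. By \eqref{moment}, the
expected number of such tuples of distinct pads is $(\lambda v)^{n+1}/n!$.
This tends to $0$ as $n\to\infty$, for each of the countably many $r$.
\end{proof}

\begin{theorem}\label{main}
Almost surely, Bob wins friendly frogs on a Poisson process in $\R^d$.
\end{theorem}

\begin{proof}
By invariance, each cube $z+[0,1)^d$ with $z\in\Z^d$ has the same probability
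$p$ of containing a lonely pad. By Propositions~\ref{lonely} and~\ref{ends},
almost surely at most one cube does so. Hence $\sum_{z}p\le1$, which forces
$p=0$. So almost surely no pad is lonely, and Bob wins.
\end{proof}

The events here are measurable. Indeed, once the pads are enumerated,
induction on $n$ expresses ``this player can force a win from this position
within $n$ moves'' by countable unions and intersections of comparisons
between distances.

Unlike the original argument, this one does not use that distances are
distinct. For example, it shows that Bob almost surely wins on any random
subset of $\Z^d$ whose law is invariant under integer translations. There play
ends because squared distances are positive integers, but the P-positions need
not form a matching: on $\Z$ they are all the pairs $\{i,i+1\}$.

Nor have we lost the link with marriage, which now comes as a by-product.
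Suppose that distances are distinct and there is no infinite play. (For a
Poisson process, ties have probability zero by \eqref{moment}.) A matching is
\df{stable} if each pair outside it contains a point with a closer partner. As
in Corollary~\ref{finite}, the P-positions form a matching. It is stable,
because every other pair has a move into it. It is also the only stable
matching: a pair in the symmetric difference of two stable matchings has a
move to another such pair, which would give an infinite play. So Bob's
strategy is exactly the one found in \cite{DHM}. This is an instance of the
known correspondence between stable matchings and kernels of oriented line
graphs \cite{Maffray}.

\section{Pads of two colors}

Now let there be a set $L_A$ of amber pads and a set $L_B$ of blue pads. Each
player moves only their own frog. Alice's must stay in $L_A$, and Bob's in
$L_B$. The following is \cite[Theorem~8]{DHM}. We keep the probabilistic tools
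of that proof, mass transport and ergodicity, but let the game supply the
matching. Ergodicity is the standard fact that a translation-invariant event
for a pair of independent homogeneous Poisson processes has probability $0$ or
$1$ \cite[Chapter~12]{DVJ}.

\begin{theorem}\label{colors}
Let $L_A$ and $L_B$ be independent Poisson processes on $\R^d$ with
intensities $\alpha,\beta>0$. Almost surely, Alice wins if $\alpha>\beta$, and
Bob wins if $\alpha\le\beta$.
\end{theorem}

\begin{proof}
The union $L_A\cup L_B$ is a Poisson process, so we may assume that distances
are distinct and that all plays end. As before, one player can force a win
from each position. For pads of opposite colors, say that $y$ \df{answers} $x$
if a player who has just put their frog on $y$, with the other frog at $x$,
can force a win. Call a pad lonely if it has no answer. Then Alice wins if and
only if some amber pad is lonely. The rules say that
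\begin{equation}\label{answer}
\text{$x$ answers $y$}\quad\Longleftrightarrow\quad
\text{$x$ has no answer nearer to it than $y$}.
\end{equation}

By \eqref{answer}, a lonely pad answers every pad of the other color, so all
lonely pads have the same color. If $x$ is not lonely, let $y$ be its nearest
answer. Then $x$ answers $y$, by \eqref{answer}. Since $y$ answers $x$, the
same rule shows that $y$ has no answer nearer than $x$. So taking nearest
answers pairs the non-lonely amber pads with the non-lonely blue pads.

Let $a$ and $b$ be the expected numbers of lonely amber and lonely blue pads
in $Q=[0,1)^d$. The expected number of pairs with amber end in $Q$ and blue
end in $Q+z$ equals the expected number with amber end in $Q-z$ and blue end
in $Q$. Summing over $z\in\Z^d$ gives $\alpha-a=\beta-b$. By ergodicity,
lonely amber pads exist with probability $1$ if $a>0$, and with probability
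$0$ if $a=0$; likewise for blue. Thus $a$ and $b$ are not both positive, and
so $a=\max(\alpha-\beta,0)$.
\end{proof}

\section{Many ponds, no nimbers}

Finally, take $k$ ponds $L_1,\ldots,L_k$ with two frogs in each. A turn
consists of one ordinary move in a pond of the player's choice. Alice places
all the frogs except for the second one in $L_k$, Bob places that one, and
then Alice moves. Bob still wins \cite[Theorem~13]{DHM}.

The original proof labels all pairs by a second infinite algorithm, shows by
pigeonhole and invariance that every label occurs at every pad, and invokes
the Sprague--Grundy theorem. We apply a similar pigeonhole argument to the
moves themselves, so that no labels are needed. This also covers
\df{mis\`ere} play, in which a player without a move wins; that convention is
treated in \cite{DHM} for one pond only.

\begin{theorem}\label{ponds}
Let $k\ge1$, and let $L_1,\ldots,L_k$ be independent Poisson processes on
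$\R^d$. Almost surely, however Alice places her $2k-1$ frogs, Bob has exactly
one winning placement of the last frog. The same holds in mis\`ere play.
\end{theorem}

\begin{proof}
An infinite play would make infinitely many moves in some pond. So almost
surely there is none, and every position is of type N or P as before.
Condition on $L_1,\ldots,L_{k-1}$, and fix one of the countably many
placements $H$ of the frogs in these ponds. Let $m<\infty$ be the number of
moves available from $H$. Call $x\in L_k$ lonely if $(H,\{x,y\})$ is an
N-position for every $y\ne x$ in $L_k$.

Suppose that $x$ is lonely, and let $y$ be any other lonely pad. A winning
move from $(H,\{x,y\})$ cannot be made in the last pond, since it would leave
a frog on $x$ or $y$. So $(H',\{x,y\})$ is a P-position for one of the $m$
placements $H'$ one move from $H$. Given $x$ and $H'$, at most one $y$ has
this property: if there were two, jumping from the farther to the nearer would
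lead from one P-position to another. Hence at most $m+1$ pads are lonely. In
mis\`ere play, the N-position $(H,\{x,y\})$ might instead have no moves at
all. Then $y$ is the nearest neighbor of $x$, so the bound becomes $m+2$.

The conditional law of $L_k$ is translation-invariant, so all unit cubes have
the same expected number of lonely pads. The total is at most $m+2$, so that
number is $0$. Thus almost surely Bob has a winning reply to every $H$ and
$x$. It is unique, again because no move joins two P-positions.
\end{proof}

\end{document}
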